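\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Wig}{\mathcal{W}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\drift}{drift}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
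\DeclareMathOperator{\im}{Im}

\title[Classical trajectories under continuous observation]{Classical trajectories for a continuously observed quantum particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aryan, Rosenzweig, and Staffilani \cite{ARS} showed that the It\^o correction of an unbounded multiplicative noise can drive a nonlinear flow to equilibrium, whatever the sign of the interaction. Noise of the same type arises when the position of a quantum particle is continuously observed, and it has long been expected to make the particle move classically. We prove this for all smooth potentials whose derivatives of order at least two are bounded. For a wave packet, the law of the entire measurement record is close in total variation to that of a classical Langevin particle. For momentum diffusion $\hbar^{4/3}\ll D\lesssim\hbar$, this holds up to times $T\ll D^3\hbar^{-4}$, the square of the time scale previously reached for the averaged state. For general initial data, we prove localization uniformly in time and establish, for this class of potentials, the Langevin limit conjectured by Bauer, Bernard, and Jin.
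\end{abstract}
\maketitle

\section{Introduction}
Building on \cite{BNSW,RS}, Aryan, Rosenzweig, and Staffilani \cite{ARS} proved that active scalar equations with \emph{random diffusion} relax to equilibrium with high probability. Their noise is an unbounded self-adjoint multiplier modulated by white noise. Conjugating it away leaves a damping by the square of the multiplier. In a norm whose weight moves with time, this damping absorbs the interaction, and no structural assumption on the latter is needed.

The purpose of this paper is to apply that mechanism to the emergence of classical trajectories in quantum mechanics. An isolated wave packet is in general described by classical mechanics only up to the Ehrenfest time, of order $\log(1/\hbar)$. An observed particle is expected to behave classically for much longer, even when the classical motion is chaotic \cite{BHJ}. Moreover, Bauer, Bernard, and Jin \cite[Section 4.2]{BBJ} conjectured that under strong observation the wave function concentrates on a solution of the Langevin equation. We prove quantitative forms of both statements.

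\subsection{The model}\label{ssec:model}
Let $\hbar,\ga>0$, let $\pp\coloneqq-i\hbar\nabla$, and let $H\coloneqq\frac12|\pp|^2+V(x)$ on $L^2(\R^d)$. Throughout, $V$ is real and smooth, and all its derivatives of order at least two are bounded. Continuous observation of the position with strength $\ga$ is described by the equations \cite{Dio,Bel}
\begin{equation}\label{eq:sse}
\begin{cases}
d\psi_t=\big(-\frac i\hbar H-\frac\ga2|x-q_t|^2\big)\psi_t\,dt+\sqrt\ga\,\psi_t\,(x-q_t)\cdot dW_t,\\
dY_t=2\sqrt\ga\,q_t\,dt+dW_t,
\end{cases}
\qquad q_t\coloneqq\ip{\psi_t}{x\psi_t}.
\end{equation}
Here $\|\psi_0\|=1$, $W$ is a standard Brownian motion in $\R^d$, and $Y$, with $Y_0=0$, is the \emph{measurement record}.

As is customary, we interpret \eqref{eq:sse} through a linear equation. Let $Y$ be the canonical process on $C([0,T];\R^d)$ under Wiener measure $\W$, and solve
\begin{equation}\label{eq:lin}
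d\phi_t=G\phi_t\,dt+\sqrt\ga\,\phi_t\,x\cdot dY_t,\qquad G\coloneqq-\frac i\hbar H-\frac\ga2|x|^2,\qquad\phi_0=\psi_0.
\end{equation}
Then $\|\phi_t\|^2$ is a martingale (Proposition \ref{prop:wp}), and the law of the record is $\Q_T\coloneqq\|\phi_T\|^2\,\W$. By the theorems of Girsanov and It\^o, $\psi_t\coloneqq\phi_t/\|\phi_t\|$ solves \eqref{eq:sse} under $\Q_T$. These measures are consistent in $T$, and we often write just $\Q$.

The classical counterpart of \eqref{eq:sse} is a Langevin particle seen through the same detector:
\begin{equation}\label{eq:lang}
dX_t=P_t\,dt,\qquad dP_t=-\nabla V(X_t)\,dt+\sqrt D\,dB_t,\qquad dY_t=2\sqrt\ga\,X_t\,dt+dB_t'.
\end{equation}
Above, $D\coloneqq\hbar^2\ga$, and $B,B'$ are independent Brownian motions, independent of $(X_0,P_0)$. We write $\P_T$ for the law of $(Y_t)_{t\le T}$ in \eqref{eq:lang}.

\subsection{Main results}\label{ssec:results}
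We first fix some parameters. Let $L\coloneqq\sup_x|\nabla^2V(x)|$ and let $\Lambda$ be the Lipschitz constant of $\nabla^2V$, both in operator norm. Define a rate, a length, and an error parameter by
\begin{equation}\label{eq:par}
\om\coloneqq\sqrt{\max(\hbar\ga,2L)},\qquad\sigma\coloneqq\sqrt{\om/\ga},\qquad\epsilon\coloneqq\frac{\Lambda\sigma^2}{\sqrt D}.
\end{equation}
For a unit vector $\psi\in\Sc(\R^d)$ with mean position $q$ and mean momentum $p$, set
\begin{equation}\label{eq:vM}
v(\psi)\coloneqq\frac{\|(x-q)\psi\|^2}{\sigma^2}+\frac{\|(\pp-p)\psi\|^2}{(\om\sigma)^2},\qquad
M(\psi)\coloneqq1+\frac{\||x-q|^2\psi\|^2}{\sigma^4}+\frac{\||\pp-p|^2\psi\|^2}{(\om\sigma)^4}.
\end{equation}
Gaussian states, the Wigner function $\Wig[\psi]$, and the Weyl quantization $a^w$ are defined in Section \ref{ssec:not}.

\begin{thm}\label{thm:record}
Let $d\ge1$ and $\hbar,\ga,T>0$. Let $\psi_0$ be a Gaussian state, let $(X_0,P_0)$ have density $\Wig[\psi_0]$, and set
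\[
\delta\coloneqq\epsilon\sqrt{T+M(\psi_0)/\om}.
\]
There is a constant $C$, depending only on $d$, such that
\begin{equation}\label{eq:tv}
\|\Q_T-\P_T\|_{TV}\le C\delta.
\end{equation}
Moreover, there is a Gaussian state $g_T$, determined by $(Y_t)_{t\le T}$, such that
\begin{equation}\label{eq:gauss}
\E_\Q\big[1-|\ip{g_T}{\psi_T}|^2\big]\le C\delta^2.
\end{equation}
Finally, if $\Phi$ is a measurable functional of the record with $|\Phi|\le1$, and $a\in L^\infty(\R^{2d})$ is such that $a^w$ is bounded, then
\begin{equation}\label{eq:joint}
\Big|\E_\Q\big[\Phi(Y)\ip{\psi_T}{a^w\psi_T}\big]-\E\big[\Phi(Y)a(X_T,P_T)\big]\Big|\le C\delta\big(\|a\|_{L^\infty}+\|a^w\|\big).
\end{equation}
\end{thm}

The next two theorems allow general initial data, such as superpositions of distant wave packets.

\begin{thm}\label{thm:loc}
For every unit vector $\psi_0\in\Sc(\R^d)$ and every $t\ge0$,
\begin{equation}\label{eq:loc}
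\E_\Q\,v(\psi_t)\le9\big(d+e^{-\om t}v(\psi_0)\big).
\end{equation}
If $\hbar\ga\ge2L$, then there is a Gaussian state $g_t^\circ$ of width $(1+i)\om I$, determined by the record up to time $t$, such that
\begin{equation}\label{eq:locG}
\E_\Q\big[1-|\ip{g_t^\circ}{\psi_t}|^2\big]\le\frac32e^{-\om t}v(\psi_0)+\frac{dL^2}{(\hbar\ga)^2}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:lang}
Fix $D,T>0$ and let $\ga=D/\hbar^2$. Let $\psi_0^\hbar\in\Sc(\R^d)$ be unit vectors with $\sup_\hbar(\|x\psi_0^\hbar\|+\|\pp\psi_0^\hbar\|)<\infty$. There are times $t_\hbar=O(\hbar^{1/2}\log(1/\hbar))$ and adapted solutions of
\begin{equation}\label{eq:langW}
dX_t=P_t\,dt,\qquad dP_t=-\nabla V(X_t)\,dt+\sqrt D\,dW_t,\qquad t\in[t_\hbar,T],
\end{equation}
driven by the Brownian motion $W$ in \eqref{eq:sse}, such that as $\hbar\to0$,
\begin{equation}\label{eq:langrate}
\E_\Q\sup_{t_\hbar\le t\le T}\|(x-X_t)\psi_t\|=O(\hbar^{1/2}),\qquad\E_\Q\sup_{t_\hbar\le t\le T}\|(\pp-P_t)\psi_t\|=O(\hbar^{1/4}).
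\end{equation}
Suppose in addition that $\psi_0^\hbar$ has Wigner measure $\mu_0$, in the sense that
\begin{equation}\label{eq:wigmeas}
\forall k,l\in\R^d,\qquad\ip{\psi_0^\hbar}{e^{i(k\cdot x+l\cdot\pp)}\psi_0^\hbar}\longrightarrow\int e^{i(k\cdot x+l\cdot p)}\,d\mu_0(x,p).
\end{equation}
Then the law of $(X_{t_\hbar},P_{t_\hbar})$ converges weakly to $\mu_0$.
\end{thm}

\begin{remark}\label{rem:scales}
Fix $V$ with $L,\Lambda>0$, and let $\psi_0$ have width $iI$. Then $\delta\to0$ as $\hbar\to0$ in each of the regimes
\[
\hbar^{4/3}\ll D\lesssim\hbar,\quad T\ll D^3\hbar^{-4}\qquad\text{and}\qquad\hbar\lesssim D\lesssim1,\quad T\ll D^2\hbar^{-3}.
\]
In the first, $\epsilon\sim\hbar^2D^{-3/2}$, and in the second, $\epsilon\sim\hbar^{3/2}D^{-1}$. The constant in Theorem \ref{thm:record} has no exponential growth in time, although \eqref{eq:lang} may be chaotic. We do not claim that these time scales are optimal.
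\end{remark}

\begin{remark}\label{rem:lindblad}
The averaged state $\rho_t\coloneqq\E_\Q|\psi_t\rangle\langle\psi_t|$ solves the Lindblad equation
\[
\partial_t\rho=-\frac i\hbar[H,\rho]-\frac\ga2\sum_j[x_j,[x_j,\rho]].
\]
The case $\Phi=1$ of \eqref{eq:joint} therefore compares this equation with the kinetic Fokker--Planck equation solved by the law of $(X_t,P_t)$.
\end{remark}

\begin{remark}\label{rem:BBJ}
The conjecture of \cite{BBJ} is stated in one dimension for a smooth potential. The parameters $\ga^2$ and $\varepsilon$ of that paper are our $\ga$ and $D$, and we have set the mass equal to one. Theorem \ref{thm:lang} proves the conjecture in every dimension under our standing assumption on $V$, and it identifies the initial law. Potentials of superquadratic growth are not covered.
\end{remark}

The essential point of these results is that they need no convexity of $V$ and no information on the classical flow. They also concern single realizations of the experiment. For instance, \eqref{eq:tv} says that when $\delta$ is small, no statistical test applied to the record can reliably tell the quantum particle from the classical one.

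The long-time behavior of \eqref{eq:sse} is well understood for the free particle, whose state collapses to a Gaussian \cite{Kol98,Bas,BDK}. The harmonic oscillator is similar \cite{HZ}, and for quadratic Hamiltonians the Gaussian solutions obey the Kalman filter \cite{DJ}. The recent survey \cite[Section 6.2]{Kol26} lists the extension of the free theory to local potentials as open; we do not address the scattering statement asked for there. For nonquadratic potentials, Bhattacharya, Habib, and Jacobs \cite{BHJ} gave numerical and heuristic evidence for classical trajectories. The conjecture of \cite{BBJ} rests on a Gaussian ansatz and a Taylor expansion of $V$. Benoist, Fraas, and Fr\"ohlich \cite{BFF} proved a semiclassical limit for repeated measurements in discrete time, for a fixed number of measurements.

More is known about the averaged state. Without an environment, wave packet approximations are in general limited to the Ehrenfest time \cite{CR}. Zurek and Paz \cite{ZP} argued that decoherence removes this limitation. Hern\'andez, Ranard, and Riedel \cite{HRR} proved it for nondegenerate diffusion, with an error of order $T\hbar^2D^{-3/2}$ when $D\lesssim\hbar$. This is the closest earlier result, and the threshold $D\gg\hbar^{4/3}$ appears there. See also Galkowski and Zworski \cite{GZ}, Li \cite{Li}, and, for degenerate diffusion, Smith \cite{Smi}. These works allow more general Hamiltonians or jump operators than we do. To our knowledge, their error bounds grow at least linearly in time, and they do not treat the record or the conditioned state. Theorem \ref{thm:record} treats both, and it replaces the factor $T$ by $\sqrt T$. At $D=\hbar$, for example, the time of validity increases from $\hbar^{-1/2}$ to $\hbar^{-1}$.

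\subsection{Comments on the proof}\label{ssec:comments}
Following \cite{BNSW,RS,ARS}, set $\Gamma_t\coloneqq e^{-\sqrt\ga\,Y_t\cdot x}$. Formally, It\^o's formula turns \eqref{eq:lin} into the random PDE
\begin{equation}\label{eq:rpde}
\partial_t(\Gamma\phi)=-\frac i\hbar\,\Gamma H\Gamma^{-1}(\Gamma\phi)-\ga|x|^2(\Gamma\phi).
\end{equation}
In the momentum representation, the last term is a Laplacian, so \eqref{eq:lin} is a flow with random diffusion. As in \cite{ARS}, we look for a time-dependent weighted norm that vanishes at equilibrium and in which this damping dominates. The role of the equilibrium is now played by the family of Gaussian states. We measure the distance to one of them with its annihilation operator $A=\pp-Zx-\alpha$ (cf.\ \cite{Hag}). Since $\Gamma\pp\Gamma^{-1}=\pp-i\sqrt D\,Y$, taking the rough part of $\alpha$ to be $-i\sqrt D\,Y$ makes $\Gamma A\Gamma^{-1}$ differentiable in time. The damping then enters the Riccati equation for $Z$ and yields the monotonicity formula
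\begin{equation}\label{eq:monintro}
\frac d{dt}\E_\Q\ip{A\psi}{KA\psi}\le-2D\,\E_\Q\|KA\psi\|^2+\frac1{2D}\E_\Q\|R\psi\|^2,\qquad K=(2\hbar\im Z)^{-1},
\end{equation}
where $R$ is the error made by linearizing the force. For quadratic Hamiltonians and constant $Z$, functionals of this kind were used in \cite{HZ,Bas}.

Two further observations give Theorem \ref{thm:record}. First, the dissipation in \eqref{eq:monintro} controls the relative entropy of the record with respect to a linearized model, in which the quantum and classical descriptions agree exactly. Since it is the entropy that grows linearly, the distance grows like $\sqrt T$. Second, we do not linearize at the center of the Gaussian, whose stability is unclear when the measurement is weak. We linearize along a separate high-gain observer, a device from control theory \cite{GHO}. Its error is bounded for all time by a second dissipation inequality, which also gives Theorems \ref{thm:loc} and \ref{thm:lang}. Gaussian approximation with locally quadratic potentials is central to \cite{HRR}, and linearized filters for small noise were analyzed in \cite{Pic}.

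\subsection{Organization of paper}
Section \ref{sec:wp} constructs solutions of \eqref{eq:lin} and records the It\^o calculus that we need. Section \ref{sec:loc} introduces the observer, with Proposition \ref{prop:obs} as its main result, and proves Theorems \ref{thm:loc} and \ref{thm:lang}. Section \ref{sec:rec} establishes the monotonicity formula, Proposition \ref{prop:mon}, and proves Theorem \ref{thm:record}.

\subsection{Notation}\label{ssec:not}
The inner product of $L^2(\R^d)$ is antilinear in its first argument. For vectors of functions, inner products and squared norms are summed over components, so that $\|x\psi\|^2=\sum_j\|x_j\psi\|^2$. Unless stated otherwise, $C$ depends only on $d$ and may change from line to line. We write $\Ent$ for relative entropy and use Pinsker's inequality in the form $\|\mu-\mu'\|_{TV}^2\le2\Ent(\mu|\mu')$. If $u$ is an It\^o process under $\W$, then $\drift u$ denotes the density of its finite variation part.

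The Wigner function and the Weyl quantization are given by
\[
\Wig[\psi](x,p)\coloneqq(2\pi\hbar)^{-d}\int e^{-ip\cdot y/\hbar}\psi(x+\tfrac y2)\overline{\psi(x-\tfrac y2)}\,dy,\qquad\ip{\psi}{a^w\psi}=\int a\,\Wig[\psi].
\]
Let $Z=U+iS$, where $U,S$ are real symmetric matrices and $S>0$. The \emph{Gaussian state} of width $Z$ and center $(q,p)\in\R^{2d}$ is the unit vector
\[
g(x)=c\exp\Big(\frac i\hbar\Big(\frac12(x-q)\cdot Z(x-q)+p\cdot(x-q)\Big)\Big).
\]
Its Wigner function is the normal density with mean $(q,p)$ and covariance
\begin{equation}\label{eq:Sigma}
\Sigma(Z)\coloneqq\frac\hbar2\begin{pmatrix}S^{-1}&S^{-1}U\\US^{-1}&S+US^{-1}U\end{pmatrix}.
\end{equation}
The real-linear map $(q,p)\mapsto\alpha\coloneqq p-Zq$ is a bijection from $\R^{2d}$ to $\C^d$. The components of $A\coloneqq\pp-Zx-\alpha$ commute, annihilate $g$, and satisfy $[A_j,A_k^*]=2\hbar S_{jk}$. Hence, with $K\coloneqq(2\hbar S)^{-1}$, the operator $\sum_{j,k}K_{jk}A_j^*A_k$ is a number operator, with spectrum $\{0,1,2,\dots\}$ and kernel $\C g$. In particular, for unit vectors $\psi\in\Sc(\R^d)$,
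\begin{equation}\label{eq:gap}
1-|\ip g\psi|^2\le\ip{A\psi}{KA\psi}.
\end{equation}

\section{Well-posedness}\label{sec:wp}
We show that \eqref{eq:lin} preserves the Schwartz class, which justifies all later computations. Results of this kind are known (see \cite{MR} and references therein), and we include a short proof of the version we use. Let $\Bc^k$ be the Hilbert space with norm $\|\phi\|_k^2\coloneqq\sum_{|\nu|+|\nu'|\le k}\|x^\nu\pp^{\nu'}\phi\|^2$.

\begin{prop}\label{prop:wp}
For every unit vector $\psi_0\in\Sc(\R^d)$, equation \eqref{eq:lin} has a unique adapted solution with continuous paths in $\Sc(\R^d)$. It satisfies $\E_\W\sup_{t\le T}\|\phi_t\|_k^2<\infty$ for every $k$, and $\|\phi_t\|^2$ is a martingale.
\end{prop}

\subsection{Construction of solutions}
We use the standard fact that, under our assumption on $V$, the operators $e^{-itH/\hbar}$ form a strongly continuous group on each $\Bc^k$ (see \cite{Yaj}).

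\begin{proof}[Proof of Proposition \ref{prop:wp}]
In this proof, constants may depend on everything except the indices $n,n'$. Replace $x_j$ by $\ell_j^n\coloneqq n\tanh(x_j/n)$ in the two terms of \eqref{eq:lin} that contain $\ga$. The new coefficients are bounded operators on each $\Bc^k$, so there is a unique mild solution $\phi^n$ lying in all these spaces. It is a strong solution because $H$ maps $\Bc^{k+2}$ to $\Bc^k$. Moreover, $\E_\W\|\phi_t^n\|^2=1$.

Let $\mathcal M=x^\nu\pp^{\nu'}$ have degree at most $k$, and set $\mathcal C_j\coloneqq[\mathcal M,\ell_j^n]$. By It\^o's formula, after cancelling the terms in which $\ell_j^n$ is not differentiated,
\[
\drift\|\mathcal M\phi^n\|^2=2\re\ip{\mathcal M\phi^n}{-\tfrac i\hbar[\mathcal M,H]\phi^n}+\ga\sum_j\Big(\|\mathcal C_j\phi^n\|^2-\re\ip{\mathcal M\phi^n}{[\mathcal C_j,\ell_j^n]\phi^n}\Big).
\]
The derivatives of $\ell_j^n$ of positive order are bounded uniformly in $n$. The right-hand side is thus at most $C\|\phi^n\|_k^2$, and Gr\"onwall's lemma gives $\sup_n\sup_{t\le T}\E_\W\|\phi_t^n\|_k^2<\infty$.

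Since $|\ell_j^n|\le|x_j|$ and $|\ell_j^n-x_j|\le|x_j|^3/n^2$, we have for $n'\ge n$ that
\[
\drift\|\phi^n-\phi^{n'}\|^2\le C\|\phi^n-\phi^{n'}\|^2+Cn^{-4}\|\phi^{n'}\|_4^2.
\]
By Gr\"onwall's lemma and the interpolation inequality $\|\cdot\|_k^2\le C\|\cdot\|\,\|\cdot\|_{2k}$, the sequence $\phi^n$ is Cauchy in $C([0,T];L^2(\W;\Bc^k))$ for every $k$. Its limit $\phi$ solves \eqref{eq:lin}. The integral form of the equation and Doob's inequality then give path continuity and the asserted moment bound.

For any solution, $d\|\phi\|^2=2\sqrt\ga\ip\phi{x\phi}\cdot dY$. Applying this to the difference of two solutions proves uniqueness. Applying it to $\phi$ shows that $\|\phi_t\|^2$ is a nonnegative local martingale. Its expectation is constant, so it is a martingale.
\end{proof}

\begin{remark}\label{rem:heis}
Let $\mathcal O$ be a polynomial in $x,\pp$, or the operator $e^{i(k\cdot x+l\cdot\pp)}$. By It\^o's formula,
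\begin{equation}\label{eq:heis}
\frac d{dt}\E_\Q\ip{\psi_t}{\mathcal O\psi_t}=\E_\Q\Big\langle\psi_t,\Big(\frac i\hbar[H,\mathcal O]-\frac\ga2\sum_j[x_j,[x_j,\mathcal O]]\Big)\psi_t\Big\rangle.
\end{equation}
Indeed, $\E_\Q\ip{\psi_t}{\mathcal O\psi_t}=\E_\W\ip{\phi_t}{\mathcal O\phi_t}$, and the stochastic integral is a martingale by the moment bound and the Burkholder--Davis--Gundy inequality.
\end{remark}

\subsection{It\^o calculus for annihilation operators}
Let $\chi,f,h_1,\dots,h_d$ be continuous adapted processes in $\Sc(\R^d)$. We write $\chi\sim(f,h)$ if
\[
d\chi=G\chi\,dt+\sqrt\ga\,\chi\,x\cdot dY+(f-\sqrt\ga\,x\cdot h)\,dt+h\cdot dY.
\]
Thus $\phi\sim(0,0)$. Since $2\re\ip\chi{G\chi}=-\ga\|x\chi\|^2$, It\^o's formula shows that
\begin{equation}\label{eq:energy}
\chi\sim(f,h)\quad\Longrightarrow\quad\drift\|\chi\|^2=2\re\ip\chi f+\|h\|^2.
\end{equation}

\begin{lemma}\label{lem:comm}
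Let $Z_t$ be an adapted $C^1$ path of complex symmetric matrices, let $\beta_t\in\R^d$ be continuous and adapted, and let $\kappa\in\C$. Suppose that $d\alpha=(\beta-Z\alpha)\,dt+\kappa\,dY$, and set
\[
A\coloneqq\pp-Zx-\alpha,\qquad R\coloneqq\nabla V(x)+\beta+(\dot Z+Z^2+2\sqrt\ga\,\kappa)x.
\]
If $\chi\sim(f,h)$, then $A_k\chi\sim(f',h')$, where
\begin{equation}\label{eq:comm}
f'=A_kf-(ZA+R)_k\chi+(i\sqrt D-\kappa)h_k,\qquad h'=A_kh-(i\sqrt D+\kappa)\chi\,e_k.
\end{equation}
Here $e_k$ is the $k$th coordinate vector.
\end{lemma}

\begin{proof}
We have $[A_k,x_j]=-i\hbar\delta_{jk}$ and $[A,G]=-\nabla V-Z\pp+i\hbar\ga x$. The product rule reads
\[
d(A_k\chi)=A_k\,d\chi-(\dot Zx)_k\chi\,dt-\chi\,d\alpha_k-\kappa(\sqrt\ga\,x_k\chi+h_k)\,dt.
\]
Commute $A_k$ past $G$ and $x$ in the first term. The coefficient of $dY$ becomes $\sqrt\ga\,xA_k\chi+h'$. The coefficient of $dt$ becomes
\[
GA_k\chi+A_kf-\sqrt\ga\,x\cdot A_kh+(i\sqrt D-\kappa)h_k-\big(\nabla V+\beta+Z(\pp-\alpha)+(\dot Z+\sqrt\ga\,\kappa-i\hbar\ga)x\big)_k\chi.
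\]
Since $\pp-\alpha=A+Zx$ and $\sqrt{\ga D}=\hbar\ga$, this equals $GA_k\chi+f'-\sqrt\ga\,x\cdot h'$.
\end{proof}

We will pass from drifts to expectations as follows. Suppose that $u\ge0$, that $u(0)$ is deterministic, and that $\drift u\le-\lambda u+c\|\phi\|^2$ for constants $\lambda>0$ and $c\ge0$. Stopping the local martingale part of $e^{\lambda t}u(t)$ and applying Fatou's lemma, we obtain
\begin{equation}\label{eq:fatou}
\E_\W u(t)\le e^{-\lambda t}u(0)+c/\lambda.
\end{equation}
Also, the $\W$-expectation of an adapted quadratic expression in $\phi_t$ equals the $\Q$-expectation of the same expression in $\psi_t$.

\section{Localization and convergence to the Langevin equation}\label{sec:loc}
We now show that the record determines the position of the particle up to an error of order $\sigma$, at all times. Define the \emph{observer} $(\xi,\eta)$ by
\begin{equation}\label{eq:obs}
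d\xi=\eta\,dt+\frac\om{\sqrt\ga}\big(dY-2\sqrt\ga\,\xi\,dt\big),\qquad d\eta=-\nabla V(\xi)\,dt+\frac{\om^2}{\sqrt\ga}\big(dY-2\sqrt\ga\,\xi\,dt\big),
\end{equation}
where $\xi_0,\eta_0$ are the mean position and momentum of $\psi_0$. The noise is additive and the drift is Lipschitz, so \eqref{eq:obs} can be solved for every continuous path $Y$. Set
\[
z\coloneqq(1+i)\om,\qquad\kappa\coloneqq-\frac{i\om^2}{\sqrt\ga},\qquad\alpha\coloneqq\eta-z\xi,\qquad A\coloneqq\pp-zx-\alpha.
\]
Then $z^2+2\sqrt\ga\,\kappa=0$, and \eqref{eq:obs} is equivalent to
\begin{equation}\label{eq:obsc}
d\alpha=-(\nabla V(\xi)+z\alpha)\,dt+\kappa\,dY.
\end{equation}

\begin{prop}\label{prop:obs}
Let $\psi_0\in\Sc(\R^d)$ be a unit vector, and set
\[
c_0\coloneqq\frac{2dL^2\hbar}{\om^2}+d\Big(\frac{\om^2}{\sqrt\ga}-\sqrt D\Big)^2.
\]
Then $c_0\le2d\om^3\sigma^2$ and
\begin{equation}\label{eq:u1}
\drift\|A\phi\|^2\le-\om\|A\phi\|^2+c_0\|\phi\|^2.
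\end{equation}
Moreover,
\begin{equation}\label{eq:q4}
\forall t\ge0,\qquad\E_\Q\||x-\xi_t|^2\psi_t\|^2\le C\sigma^4\big(1+M(\psi_0)e^{-\om t/2}\big).
\end{equation}
\end{prop}

\subsection{Dissipation inequalities for the observer}
We will repeatedly use the following consequences of \eqref{eq:par}:
\begin{equation}\label{eq:parineq}
L\le\om^2/2,\qquad\hbar\le\om\sigma^2,\qquad D\le\om^4/\ga=\om^3\sigma^2.
\end{equation}
Write $y\coloneqq x-\xi$. Expanding $A=(\pp-\eta-\om y)-i\om y$, we find for every $\chi\in\Sc(\R^d)$ that
\begin{equation}\label{eq:coer}
\|(\pp-\eta-\om y)\chi\|^2+\om^2\|y\chi\|^2=\|A\chi\|^2+d\hbar\om\|\chi\|^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:obs}]
By \eqref{eq:obsc}, Lemma \ref{lem:comm} applies with $Z=zI$ and $R=\nabla V(x)-\nabla V(\xi)$, so that $|R|\le L|y|$. Set $m\coloneqq-(i\sqrt D+\kappa)$ and $m'\coloneqq i\sqrt D-\kappa$. By \eqref{eq:parineq}, both $|m|^2$ and $|mm'|$ are at most $\om^3\sigma^2$, and the bound on $c_0$ follows. Define
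\[
u_0\coloneqq\|\phi\|^2,\qquad u_1\coloneqq\sum_j\|A_j\phi\|^2,\qquad u_2\coloneqq\sum_{j,k}\|A_kA_j\phi\|^2.
\]

First, we treat $u_1$. The lemma gives
\begin{equation}\label{eq:Aphi}
A_j\phi\sim\big(-(zA_j+R_j)\phi,\ m\phi\,e_j\big).
\end{equation}
By \eqref{eq:coer}, $\|R\phi\|^2\le L^2\om^{-2}(u_1+d\hbar\om u_0)$. Therefore, by \eqref{eq:energy},
\[
\drift u_1\le-2\om u_1+\frac\om2u_1+\frac2\om\|R\phi\|^2+d|m|^2u_0\le-\om u_1+c_0u_0,
\]
where we used $2L^2/\om^3\le\om/2$. This is \eqref{eq:u1}.

Next, we treat $u_2$. Applying the lemma to \eqref{eq:Aphi} and using $[A_k,R_j]=-i\hbar\partial_j\partial_kV$, we find that $A_kA_j\phi\sim(f_{jk},h_{jk})$, where
\begin{align*}
f_{jk}&=-2zA_kA_j\phi-R_jA_k\phi-R_kA_j\phi+\big(i\hbar\partial_j\partial_kV+mm'\delta_{jk}\big)\phi,\\
h_{jk}&=m\big(A_k\phi\,e_j+A_j\phi\,e_k\big).
\end{align*}
By \eqref{eq:coer} with $\chi=A_k\phi$, we have $\sum_{j,k}\|R_jA_k\phi\|^2\le L^2\om^{-2}(u_2+d\hbar\om u_1)$. Hence, by \eqref{eq:energy} and \eqref{eq:parineq},
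\begin{align*}
\drift u_2&\le-4\om u_2+\frac{4L}\om\sqrt{u_2(u_2+d\hbar\om u_1)}+C\om^3\sigma^2\big(\sqrt{u_2u_0}+u_1\big)\\
&\le-\om u_2+C_1\om^3\sigma^2u_1+C_1\om^5\sigma^4u_0,
\end{align*}
for some $C_1\ge1$ depending only on $d$. It follows that $u\coloneqq(\om\sigma)^{-4}u_2+2C_1(\om\sigma)^{-2}u_1$ satisfies
\[
\drift u\le-\frac\om2u+C\om u_0.
\]
At time zero, expand $A_kA_j$ and bound the mixed terms by means of the identity
\[
\|y_j(\pp-\eta)_k\psi_0\|^2=\re\ip{y_j^2\psi_0}{(\pp-\eta)_k^2\psi_0}+\hbar^2\delta_{jk}.
\]
This gives $u(0)\le CM(\psi_0)$. So by \eqref{eq:fatou}, $\E_\W u(t)\le C(1+M(\psi_0)e^{-\om t/2})$.

Finally, apply \eqref{eq:coer} to $y_k\phi$, use $A_jy_k=y_kA_j-i\hbar\delta_{jk}$, and apply \eqref{eq:coer} again to $A_j\phi$ and $\phi$. We obtain
\[
\om^4\||y|^2\phi\|^2\le C\big(u_2+\hbar\om u_1+\hbar^2\om^2u_0\big)\le C(\om\sigma)^4(u+u_0).
\]
Taking expectations proves \eqref{eq:q4}.
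\end{proof}

The same observer tracks the classical particle.

\begin{lemma}\label{lem:clobs}
Let $\psi_0$ be a Gaussian state, and let $(X,P,Y)$ solve \eqref{eq:lang} with $(X_0,P_0)$ of density $\Wig[\psi_0]$. If $\xi$ is computed from this record by \eqref{eq:obs}, then
\[
\forall t\ge0,\qquad\E|X_t-\xi_t|^4\le C\sigma^4\big(1+M(\psi_0)e^{-\om t}\big).
\]
\end{lemma}

\begin{proof}
Set $\zeta\coloneqq P-zX-\alpha$, so that $\im\zeta=-\om(X-\xi)$. By \eqref{eq:lang} and \eqref{eq:obsc},
\[
d\zeta=-\big(z\zeta+\nabla V(X)-\nabla V(\xi)\big)\,dt+\sqrt D\,dB-\kappa\,dB'.
\]
We have $|\nabla V(X)-\nabla V(\xi)|\le\om|\zeta|/2$ and $D+|\kappa|^2\le2\om^3\sigma^2$. So It\^o's formula gives
\[
\frac d{dt}\E|\zeta|^4\le-2\om\E|\zeta|^4+C\om^3\sigma^2\E|\zeta|^2\le-\om\E|\zeta|^4+C\om^5\sigma^4.
\]
The marginals of $\Wig[\psi_0]$ are the position and momentum distributions of $\psi_0$. Hence $\E|\zeta_0|^4\le C(\om\sigma)^4M(\psi_0)$, and Gr\"onwall's lemma completes the proof.
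\end{proof}

\subsection{Collapse and the Langevin limit}
Since $\|A_0\psi_0\|^2\le3(\om\sigma)^2v(\psi_0)$, the inequalities \eqref{eq:u1} and \eqref{eq:fatou} imply
\begin{equation}\label{eq:n1}
\E_\Q\|A_t\psi_t\|^2\le3(\om\sigma)^2v(\psi_0)e^{-\om t}+c_0/\om.
\end{equation}
Furthermore, by \eqref{eq:coer},
\begin{equation}\label{eq:coer2}
\om^2\|(x-\xi_t)\psi_t\|^2+\|(\pp-\eta_t)\psi_t\|^2\le3\big(\|A_t\psi_t\|^2+d\hbar\om\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The left-hand side of \eqref{eq:coer2} is at least $(\om\sigma)^2v(\psi_t)$. So \eqref{eq:loc} follows from \eqref{eq:n1}, together with $c_0/\om\le2d(\om\sigma)^2$ and $\hbar\om\le(\om\sigma)^2$.

If $\hbar\ga\ge2L$, then $\om^2=\hbar\ga$, whence $(\om\sigma)^2=\hbar\om$ and $c_0=2dL^2\hbar/\om^2$. Let $g_t^\circ$ be the Gaussian state of width $zI$ and center $(\xi_t,\eta_t)$. Dividing \eqref{eq:n1} by $2\hbar\om$ and using \eqref{eq:gap}, we obtain \eqref{eq:locG}.
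\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lang}]
In this proof, constants may depend on $d,D,V,T$ and on the bound for the initial data. For small $\hbar$, we have
\[
\om^2=\hbar\ga=D/\hbar,\qquad c_0\le C\om^{-4},\qquad(\om\sigma)^2v(\psi_0^\hbar)\le C\om^2.
\]
Set $t_\hbar\coloneqq7\om^{-1}\log\om$. Then by \eqref{eq:n1},
\begin{equation}\label{eq:small}
\forall t\ge t_\hbar,\qquad\E_\Q\|A_t\psi_t\|^2\le C\om^{-5}.
\end{equation}

First, we compare the state with the observer. By \eqref{eq:u1}, the process $\|A_t\phi_t\|^2+c_0(T-t)\|\phi_t\|^2$ is a nonnegative $\W$-supermartingale. Hence $\|A_t\psi_t\|^2+c_0(T-t)$ is a nonnegative $\Q$-supermartingale. The maximal inequality and \eqref{eq:small} give
\[
\forall\lambda>0,\qquad\Q\Big(\sup_{[t_\hbar,T]}\|A_t\psi_t\|\ge\lambda\Big)\le C\om^{-4}\lambda^{-2},
\]
so that $\E_\Q\sup_{[t_\hbar,T]}\|A_t\psi_t\|\le C\om^{-2}$. Since $\hbar\om=D/\om$, we deduce from \eqref{eq:coer2} that
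\begin{equation}\label{eq:supobs}
\E_\Q\sup_{[t_\hbar,T]}\|(x-\xi_t)\psi_t\|\le C\om^{-3/2},\qquad\E_\Q\sup_{[t_\hbar,T]}\|(\pp-\eta_t)\psi_t\|\le C\om^{-1/2}.
\end{equation}

Next, we compare the observer with the Langevin equation. Set $r\coloneqq2\om(q-\xi)=-2\im\ip\psi{A\psi}$, so that $|r|\le2\|A\psi\|$. Substituting $dY=2\sqrt\ga\,q\,dt+dW$ into \eqref{eq:obs}, we find
\[
d\xi=(\eta+r)\,dt+\frac{\sqrt D}\om\,dW,\qquad d\eta=\big(-\nabla V(\xi)+\om r\big)\,dt+\sqrt D\,dW.
\]
Let $(X,P)$ solve \eqref{eq:langW} with $(X,P)=(\xi,\eta)$ at time $t_\hbar$. By Gr\"onwall's lemma and \eqref{eq:small},
\[
\E_\Q\sup_{[t_\hbar,T]}\big(|\xi_t-X_t|+|\eta_t-P_t|\big)\le\frac C\om+C\om\int_{t_\hbar}^T\E_\Q|r_t|\,dt\le\frac C\om.
\]
Together with \eqref{eq:supobs} and $\om=\sqrt{D/\hbar}$, this proves \eqref{eq:langrate}.

It remains to identify the initial law. Applying \eqref{eq:heis} to $|x|^2+|\pp|^2$ and using Gr\"onwall's lemma shows that $\E_\Q(\|x\psi_t\|^2+\|\pp\psi_t\|^2)\le C$ on $[0,T]$. Fix $k,l\in\R^d$ and let $\mathcal O\coloneqq e^{i(k\cdot x+l\cdot\pp)}$. Since $\mathcal O^*x\mathcal O=x-\hbar l$ and $\mathcal O^*\pp\mathcal O=\pp+\hbar k$, the operator on the right-hand side of \eqref{eq:heis} equals
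\[
\mathcal O\Big(ik\cdot\pp+\frac{i\hbar}2|k|^2+\frac i\hbar\big(V(x-\hbar l)-V(x)\big)-\frac D2|l|^2\Big).
\]
Therefore $t\mapsto\E_\Q\ip{\psi_t}{\mathcal O\psi_t}$ is Lipschitz, uniformly in $\hbar\le1$. On the other hand, the spectral theorem gives
\[
\big|\ip{\psi_t}{\mathcal O\psi_t}-e^{i(k\cdot\xi_t+l\cdot\eta_t)}\big|\le|k|\,\|(x-\xi_t)\psi_t\|+|l|\,\|(\pp-\eta_t)\psi_t\|.
\]
Take $t=t_\hbar\to0$ and use \eqref{eq:supobs} and \eqref{eq:wigmeas}. The characteristic function of $(X_{t_\hbar},P_{t_\hbar})$ then converges pointwise to that of $\mu_0$, which completes the proof.
\end{proof}

\section{Classical behavior of the record}\label{sec:rec}
We now prove Theorem \ref{thm:record}. Let $\psi_0$ be the Gaussian state of width $Z_0$ and center $(\xi_0,\eta_0)$. We linearize the force along the observer by setting
\[
\VV_t\coloneqq\nabla^2V(\xi_t),\qquad\beta_t\coloneqq\VV_t\xi_t-\nabla V(\xi_t),\qquad\hat R_t(x)\coloneqq\nabla V(x)+\beta_t-\VV_tx.
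\]
By Taylor's theorem,
\begin{equation}\label{eq:taylor}
|\hat R_t(x)|\le\frac\Lambda2|x-\xi_t|^2.
\end{equation}
For each continuous path $Y$, define $Z_t=U_t+iS_t$ and $\hat\alpha_t$ by
\begin{equation}\label{eq:ric}
\dot Z=-Z^2-\VV+2i\hbar\ga I,\qquad d\hat\alpha=(\beta-Z\hat\alpha)\,dt-i\sqrt D\,dY,\qquad\hat\alpha_0=\eta_0-Z_0\xi_0.
\end{equation}
Lemma \ref{lem:ric} below shows that the solution is global and that $S_t>0$. We may therefore write $\hat\alpha_t=\hat p_t-Z_t\hat q_t$ with $\hat q_t,\hat p_t\in\R^d$. Let $g_t$ be the Gaussian state of width $Z_t$ and center $(\hat q_t,\hat p_t)$, and set
\[
\hat A_t\coloneqq\pp-Z_tx-\hat\alpha_t,\qquad K_t\coloneqq(2\hbar S_t)^{-1}.
\]
The main result of this section is the following monotonicity formula.

\begin{prop}\label{prop:mon}
For every $T>0$,
\begin{equation}\label{eq:mon}
\E_\Q\ip{\hat A_T\psi_T}{K_T\hat A_T\psi_T}+\frac\ga2\,\E_\Q\int_0^T|q_t-\hat q_t|^2\,dt\le\frac1{2D}\,\E_\Q\int_0^T\|\hat R_t\psi_t\|^2\,dt.
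\end{equation}
\end{prop}

\subsection{The linearized model}
We first identify \eqref{eq:ric} with a Kalman filter. Define
\[
F_t\coloneqq\begin{pmatrix}0&I\\-\VV_t&0\end{pmatrix},\qquad\Pi_1\coloneqq(I,0),\qquad\Pi_2\coloneqq(0,I).
\]

\begin{lemma}\label{lem:ric}
The solution of \eqref{eq:ric} exists for all time, $Z_t$ is symmetric, and $S_t>0$. On $[0,T]$, the matrices $Z_t$ and $S_t^{-1}$ are bounded uniformly in $Y$. Moreover, $\Sigma_t\coloneqq\Sigma(Z_t)$ and $\hat\theta_t\coloneqq(\hat q_t,\hat p_t)$ satisfy
\begin{align}
\dot\Sigma&=F\Sigma+\Sigma F^\top+D\,\Pi_2^\top\Pi_2-4\ga\,\Sigma\Pi_1^\top\Pi_1\Sigma,\label{eq:kal1}\\
d\hat\theta&=\big(F\hat\theta+\Pi_2^\top\beta\big)\,dt+2\sqrt\ga\,\Sigma\Pi_1^\top\big(dY-2\sqrt\ga\,\hat q\,dt\big).\label{eq:kal2}
\end{align}
\end{lemma}

\begin{proof}
Symmetry follows from uniqueness for the Riccati equation. We work on the maximal interval on which $Z$ exists and $S>0$. The matrix $J\coloneqq(-Z,I)$ is injective on real vectors. From \eqref{eq:Sigma} and \eqref{eq:ric},
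\begin{equation}\label{eq:J}
J\Sigma=-\frac{i\hbar}2(I,Z),\qquad\dot J+JF=-ZJ-2i\hbar\ga\,\Pi_1.
\end{equation}
Let $\mathcal E$ be the left-hand side of \eqref{eq:kal1} minus the right-hand side. Differentiating the first identity in \eqref{eq:J} and using the second, we compute
\begin{align*}
J\mathcal E&=-\frac{i\hbar}2(0,\dot Z)-(\dot J+JF)\Sigma-J\Sigma F^\top-D\Pi_2+4\ga J\Sigma\Pi_1^\top\Pi_1\Sigma\\
&=-\frac{i\hbar}2(0,\dot Z)-\frac{i\hbar}2(Z,Z^2)+2i\hbar\ga\Pi_1\Sigma+\frac{i\hbar}2(Z,-\VV)-D\Pi_2-2i\hbar\ga\Pi_1\Sigma\\
&=-\frac{i\hbar}2\big(0,\dot Z+Z^2+\VV-2i\hbar\ga I\big)=0.
\end{align*}
As $\mathcal E$ is real, \eqref{eq:kal1} follows. In particular, $\frac d{dt}\tr\Sigma\le2(1+L)\tr\Sigma+dD$. By \eqref{eq:Sigma}, this bounds $S^{-1}$, $S$, and $US^{-1}U$, hence also $U$, on bounded time intervals and uniformly in $Y$. So the maximal interval is $[0,\infty)$.

Finally, let $\theta'$ be the solution of the linear equation \eqref{eq:kal2} starting from $(\xi_0,\eta_0)$. By \eqref{eq:J},
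\[
d(J\theta')=\big(\beta-ZJ\theta'-2i\hbar\ga\Pi_1\theta'\big)\,dt-i\sqrt D\big(dY-2\sqrt\ga\,\Pi_1\theta'\,dt\big)=(\beta-ZJ\theta')\,dt-i\sqrt D\,dY.
\]
Hence $J\theta'=\hat\alpha$, that is, $\theta'=\hat\theta$.
\end{proof}

Let $\P$ denote the law of $(X,P,Y)$ on $[0,T]$ in \eqref{eq:lang}. Let $\tilde\P$ denote their law when the equation for $P$ is replaced by
\[
dP_t=(\beta_t-\VV_tX_t)\,dt+\sqrt D\,dB_t,
\]
with the same initial distribution. Together with \eqref{eq:obs}, each model is a system of SDEs whose coefficients are locally Lipschitz and of linear growth. Both therefore have global solutions with finite moments of all orders. We write $\G$ for the law of $Y$ under $\tilde\P$.

\begin{lemma}\label{lem:class}
Under $\tilde\P$, the conditional law of $(X_t,P_t)$ given $(Y_s)_{s\le t}$ has density $\Wig[g_t]$. The measure $\G$ is equivalent to $\W$, with
\begin{equation}\label{eq:dG}
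\frac{d\G}{d\W}=\exp\Big(2\sqrt\ga\int_0^T\hat q\cdot dY-2\ga\int_0^T|\hat q|^2\,dt\Big).
\end{equation}
Moreover, $\|\P-\tilde\P\|_{TV}\le C\delta$.
\end{lemma}

\begin{proof}
Under $\tilde\P$, the pair $\theta\coloneqq(X,P)$ satisfies
\[
d\theta=(F\theta+\Pi_2^\top\beta)\,dt+\sqrt D\,\Pi_2^\top dB,\qquad dY=2\sqrt\ga\,\Pi_1\theta\,dt+dB'.
\]
Here $F$ and $\beta$ are nonanticipating functionals of $Y$, $F$ is bounded, $\beta$ has finite fourth moments, and $\theta_0$ is Gaussian. For such a system, the conditionally Gaussian filtering theorem \cite[Theorems 12.6 and 12.7]{LS} states that the conditional law of $\theta_t$ is Gaussian, with covariance and mean solving \eqref{eq:kal1} and \eqref{eq:kal2}. By Lemma \ref{lem:ric}, this law has density $\Wig[g_t]$.

Consequently, the innovation $Y_t-2\sqrt\ga\int_0^t\hat q\,ds$ is a Brownian motion under $\G$. Since $\int_0^T|\hat q|^2\,dt$ is finite for every continuous path, Girsanov's theorem gives the equivalence and \eqref{eq:dG} (see \cite[Theorem 7.7]{LS}).

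Finally, the drifts of $P$ in the two models differ by $\hat R_t(X_t)$. By Girsanov's theorem, \eqref{eq:taylor}, and Lemma \ref{lem:clobs},
\[
\Ent(\P|\tilde\P)\le\frac1{2D}\E\int_0^T|\hat R_t(X_t)|^2\,dt\le\frac{C\Lambda^2\sigma^4}D\Big(T+\frac{M(\psi_0)}\om\Big)=C\delta^2.
\]
We conclude by Pinsker's inequality.
\end{proof}

\subsection{The monotonicity formula}

\begin{proof}[Proof of Proposition \ref{prop:mon}]
Apply Lemma \ref{lem:comm} with the coefficients in \eqref{eq:ric}, so that $\kappa=-i\sqrt D$ and $R=\hat R$. The extra noise term in \eqref{eq:comm} vanishes, and $\chi\coloneqq\hat A\phi$ satisfies
\begin{equation}\label{eq:chi}
\chi_k\sim\big(-(Z\chi)_k-\hat R_k\phi,\ 0\big).
\end{equation}
The imaginary part of the Riccati equation is $\dot S=-US-SU+2\hbar\ga I$. Therefore
\[
\frac d{dt}S^{-1}=S^{-1}U+US^{-1}-2\hbar\ga S^{-2},\qquad Z^*S^{-1}+S^{-1}Z=US^{-1}+S^{-1}U,
\]
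and so
\begin{equation}\label{eq:K}
\dot K-Z^*K-KZ=-\ga S^{-2}=-4DK^2.
\end{equation}
Thus the potential drops out of the evolution of the weight, and only the damping remains. By \eqref{eq:chi}, \eqref{eq:K}, and the polarized form of \eqref{eq:energy},
\[
\drift\ip\chi{K\chi}=-4D\|K\chi\|^2-2\re\ip{K\chi}{\hat R\phi}\le-2D\|K\chi\|^2+\frac1{2D}\|\hat R\phi\|^2.
\]
We have $\chi=0$ at time zero, because $\psi_0=g_0$ up to a phase. Stopping the local martingale and applying Fatou's lemma, we obtain
\[
\E_\Q\ip{\hat A_T\psi_T}{K_T\hat A_T\psi_T}+2D\,\E_\Q\int_0^T\|K_t\hat A_t\psi_t\|^2\,dt\le\frac1{2D}\,\E_\Q\int_0^T\|\hat R_t\psi_t\|^2\,dt.
\]
It remains to bound the dissipation from below. Since $\hat A=\pp-\hat p-Z(x-\hat q)$ and $K$ is real,
\[
\im\ip\psi{K\hat A\psi}=-KS(q-\hat q)=-\frac{q-\hat q}{2\hbar}.
\]
Hence $2D\|K\hat A\psi\|^2\ge\frac\ga2|q-\hat q|^2$, which proves \eqref{eq:mon}.
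\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:record}]
By \eqref{eq:taylor} and \eqref{eq:q4}, the right-hand side of \eqref{eq:mon} is at most $C\delta^2$. In view of \eqref{eq:gap}, this proves \eqref{eq:gauss}. It also shows that
\begin{equation}\label{eq:qq}
\ga\,\E_\Q\int_0^T|q_t-\hat q_t|^2\,dt\le C\delta^2.
\end{equation}

Next, we compare the records. Since $d\|\phi\|^2=2\sqrt\ga\,\|\phi\|^2q\cdot dY$, the density $\|\phi_T\|^2$ is given $\Q$-almost surely by the right-hand side of \eqref{eq:dG} with $q$ in place of $\hat q$. Using $dY=2\sqrt\ga\,q\,dt+dW$, we find that $\Q$-almost surely,
\[
\log\frac{d\Q_T}{d\G}=2\sqrt\ga\int_0^T(q-\hat q)\cdot dW+2\ga\int_0^T|q-\hat q|^2\,dt.
\]
By \eqref{eq:qq}, the stochastic integral has mean zero and $\Ent(\Q_T|\G)\le C\delta^2$. Pinsker's inequality gives
\begin{equation}\label{eq:QG}
\|\Q_T-\G\|_{TV}\le C\delta.
\end{equation}
The measures $\P_T$ and $\G$ are marginals of $\P$ and $\tilde\P$. So \eqref{eq:tv} follows from \eqref{eq:QG} and Lemma \ref{lem:class}.

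Finally, we prove \eqref{eq:joint}. The trace distance between the pure states $\psi_T$ and $g_T$ is $2(1-|\ip{g_T}{\psi_T}|^2)^{1/2}$. Hence, by \eqref{eq:gauss},
\[
\Big|\E_\Q\big[\Phi\ip{\psi_T}{a^w\psi_T}\big]-\E_\Q\big[\Phi\ip{g_T}{a^wg_T}\big]\Big|\le C\delta\|a^w\|.
\]
The quantity $\ip{g_T}{a^wg_T}=\int a\,\Wig[g_T]$ is a functional of the record, bounded by $\|a\|_{L^\infty}$. By \eqref{eq:QG}, we may therefore replace $\Q$ by $\G$ in the second expectation, at a cost of $C\delta\|a\|_{L^\infty}$. Lemma \ref{lem:class} shows that
\[
\E_\G\Big[\Phi\int a\,\Wig[g_T]\Big]=\E_{\tilde\P}\big[\Phi\,a(X_T,P_T)\big],
\]
and that replacing $\tilde\P$ by $\P$ costs at most $C\delta\|a\|_{L^\infty}$. Adding the three errors completes the proof.
\end{proof}

\end{document}
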